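# An exact classification of the limit periodic sets of polynomial planar vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva and Espín Buendía classified the limit periodic sets of polynomial families up to homeomorphism and realized the semialgebraic ones. We determine exactly which subsets of the sphere are limit periodic sets, including the transcendental ones. We also show that the number of topological types in degree $d$ is $e^{\Theta(d^2)}$, and we answer their question on unbounded sets for analytic families.

## 1. Introduction

Let $\mathbb S=\mathbb R^2\cup\{\infty\}$. Limits of sets are Hausdorff limits in $\mathbb S$. A *continuum* is a nonempty compact connected set $\Gamma\subset\mathbb S$, and its *faces* are the components of $\mathbb S\setminus\Gamma$. Two continua have the same *type* if a homeomorphism of $\mathbb S$ carries one to the other.

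Let $\mathcal L_d$ be the set of limits of limit cycles of polynomial vector fields of degree at most $d$, where $d\ge1$. It consists of continua and is closed under limits. After rescaling and passing to a subsequence, the fields may be assumed to converge. So $\bigcup_d\mathcal L_d$ is the class of compactified *limit periodic sets* of polynomial families.

### Previous results

Françoise and Pugh [FP] introduced limit periodic sets. Panazzolo and Roussarie [PR] described them when the singular points have nonzero first jet. Belotto [Be] asked which subsets of the plane can occur, and realized compact pieces of analytic curves. The best general answer I know of is the theorem of Belotto da Silva and Espín Buendía [BE]:

> Every limit periodic set of a polynomial family has the type of a semialgebraic continuum of dimension at most one. Every such semialgebraic continuum is a limit periodic set.

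This does not decide whether a given non-semialgebraic curve is a limit periodic set, although orbits of polynomial fields are usually transcendental. Nor does it relate the type to the degree. The recent preprint [O] on Hilbert's sixteenth problem concerns the number of limit cycles and is not used here.

### New results

**Definition.** Let $X\not\equiv0$ be a polynomial vector field. A continuum $\Gamma$ is *$X$-admissible* if its faces can be coloured black and white so that the following holds. Every $z\in\Gamma\cap\mathbb R^2$ with $X(z)\ne0$ has a flow box in which $\Gamma$ is exactly the orbit segment through $z$, with black on its left and white on its right.

Nothing is assumed at the zeros of $X$ or at infinity.

**Theorem A.** *A continuum $\Gamma$ is a limit periodic set of a polynomial family if and only if it is $X$-admissible for some polynomial field $X\not\equiv0$. More precisely:*

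1. *A limit of periodic orbits of fields of degree at most $d$ is $X$-admissible for some $X$ of degree at most $d$.*
2. *Let $\Gamma$ be $X$-admissible, with $\deg X\le d$. There are a nonzero polynomial $h\ge0$ and polynomial fields $Y_n\to hX$ of degree at most $Cd^8$ with hyperbolic attracting limit cycles $\gamma_n\to\Gamma$. Here $C$ is an absolute constant.*

Part 1 refines the classical transversal lemma [Ro, p. 20]. The main new result is part 2. The theorem has the following concrete form.

**Corollary.** *The limit periodic sets of polynomial families are exactly the points and the connected finite graphs in $\mathbb S$ whose open edges can be divided into*

- *semialgebraic arcs, and*
- *orbit arcs of one polynomial field, oriented by that field,*

*so that no face lies both to the left of an orbit edge and to the right of an orbit edge (possibly the same one).*

**Examples.** Every Jordan curve made of finitely many semialgebraic arcs and coherently oriented orbit arcs of one polynomial field is a limit periodic set. The orbit arcs may end at arbitrarily degenerate singular points or at infinity.

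On the other hand, for $\lambda>0$ let $\Delta_\lambda$ be the boundary of $\{0\le x\le1,\ x^\lambda\le y\le2x^\lambda\}$. Then *$\Delta_\lambda$ is a limit periodic set if and only if $\lambda$ is rational.*

Indeed, for rational $\lambda$ it is semialgebraic. Suppose that $\lambda$ is irrational and that $\Delta_\lambda$ is admissible for $X=(P,Q)$. The polynomial $xQ-\lambda yP$ vanishes on an arc of $y=x^\lambda$, hence identically. So $X=k\cdot(x,\lambda y)$ for a polynomial $k\not\equiv0$. The exponents $i+\lambda j$ are distinct, so $k(x,x^\lambda)$ and $k(x,2x^\lambda)$ have the same nonzero sign for small $x>0$. The bounded face is then to the left of one curved side and to the right of the other, a contradiction.

The next theorem makes the topological classification quantitative, with sharp orders of growth.

**Theorem B.**

1. *Every element of $\mathcal L_d$ is a graph with $O(d^2)$ edges, and this order is attained.*
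2. *For large $d$, the number of types in $\mathcal L_d$ lies between $e^{cd^2}$ and $e^{Cd^2}$, for absolute constants $c,C>0$.*
3. *The type of every connected graph in $\mathbb S$ with $N\ge1$ edges occurs in $\mathcal L_{24N}$. For every odd $N$, some such type requires degree at least $(N-1)/4$.*

Finally, [BE, §1.1, Remark II] leaves open which connected subsets of $\{y^3=y\sin^2x\}$ are limit periodic sets of analytic families. All the nonempty closed ones are.

**Theorem C.** *Let $f\not\equiv0$ be real analytic on $\mathbb R^2$. Every continuum in $\{f=0\}\cup\{\infty\}$ is a limit periodic set of an analytic family of vector fields on $\mathbb R^2$ with four parameters.*

### Sources of the methods

Admissibility is a variant of Khovanskii's notion of a separating solution, and Lemma 1 is his Rolle argument [Kh]. The ovals $f^2=tg$, and the use of $g$ to cut branches, come from [Be, BE]. Lemma 4 uses the classical merging argument for non-crossing Euler tours, which goes back to Kotzig. Proposition 6 is inspired by sliding in regularized Filippov systems (see, for example, [BS]), and it ends with Duff's rotation argument [Du]. Analogues of Theorem B(2) for other objects appear in [OK] (algebraic curves) and [Fe] (phase portraits modulo limit cycles).

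### Conventions

We write $XG$ for the derivative of $G$ along $X$, and $H_F=(-F_y,F_x)$. We use two standard facts about polynomials of degree at most $n$ in two variables.

**(F1)** A set $\{G_1=0,\ G_2\ne0\}$ has $O(n^2)$ components [BPR, Ch. 7].

**(F2)** If $f\not\equiv0$, then $\{f=0\}\cup\{\infty\}$ is a finite graph with $O(n^2)$ vertices and edges. Its open edges are semialgebraic arcs on which the squarefree part of $f$ has nonzero gradient.

For the count in (F2), take $f$ squarefree. A point of multiplicity $m$ carries at most $2m$ half-branches, and $\sum m(m-1)\le n(n-1)$. At most $2n$ half-branches reach infinity, and (F1) bounds the number of smooth ovals.

## 2. Proof of Theorem A(1)

Let $\gamma_n\to\Gamma$ be periodic orbits of fields $X_n$ of degree at most $d$. Normalizing coefficients and passing to a subsequence, we may assume $X_n\to X\not\equiv0$. Let $B_n$ be the component of $\mathbb S\setminus\gamma_n$ to the left of $\gamma_n$.

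Choose a point in each of the countably many faces of $\Gamma$. Along a diagonal subsequence, each chosen point is either eventually in $B_n$ or eventually outside it. Colour its face black or white accordingly. A compact path in a face eventually misses $\gamma_n$. Hence every black point is eventually in $B_n$, and every white point is eventually outside $B_n$.

Let $z\in\Gamma\cap\mathbb R^2$ with $X(z)\neq0$, and let $\sigma$ be a short transversal with $\sigma(0)=z$. On a small fixed square, the flow boxes
$$\Phi_n(t,s)=\exp(tX_n)(\sigma(s))$$
converge in $C^1$ to the corresponding flow box $\Phi$ of $X$.

A periodic orbit meets a transversal segment at most once. So for large $n$, the curve $\gamma_n$ meets the box $\Phi_n$ in exactly one segment $\{s=s_n\}$, and $s_n\to0$. The part of the box to its left is in $B_n$, and the part to its right is not. In the limit, $\Gamma$ meets the open box $\Phi$ exactly in $\{s=0\}$, with black on the left and white on the right. ∎

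## 3. The structure of admissible continua

Let $\Gamma$ be $X$-admissible, with $\deg X\le d$. Put
$$Z=\{X=0\}\cup\{\infty\},\qquad L=\Gamma\setminus Z.$$
The set $L$ is closed in $\mathbb S\setminus Z$ and is locally an orbit segment. Its components are therefore whole orbits. Let $f_0$ be the squarefree part of $|X|^2$, so that $Z=\{f_0=0\}\cup\{\infty\}$.

**Lemma 1.** *Let $G$ be a polynomial.*

1. *$L$ has $O((d+\deg G)^2)$ points at which $G=0$ and $XG\ne0$. If $\deg G=1$, it has at most $d+1$.*
2. *On each orbit in $L$, either $G$ vanishes identically or it has finitely many zeros.*

*Proof.* The set $M=\{G=0,\ XG\ne0\}$ is a curve transverse to $X$. Suppose that a compact arc in $M$ joins two points of $L$. It meets $\Gamma$ in finitely many points. The open subarc between two consecutive ones lies in one face. Since $X$ crosses the arc in a constant direction, this face is to the left of $\Gamma$ at one end and to the right at the other. This contradicts admissibility.

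So $L$ meets each component of $M$ at most once, and (F1) gives the first bound. If $\deg G=1$, then $\deg XG\le d$, so $M$ has at most $d+1$ components.

For part 2 we may assume that $G$ is irreducible. If $G$ divides $XG$, then $\{G=0\}$ is invariant and the claim follows. Otherwise $\{G=XG=0\}$ is finite, and part 1 applies. ∎

**Proposition 2.** *$\Gamma$ is a point or a finite graph with $O(d^2)$ edges. Each open edge is an orbit arc in $L$ or a semialgebraic arc in $\{f_0=0,\nabla f_0\ne0\}$. Along an edge ending at a vertex $v$, the function $|z-v|^2$ (or $|z|^2$, if $v=\infty$) has nonzero derivative near that end.*

*Proof.* A periodic orbit in $L$ is open and closed in $\Gamma$, so it equals $\Gamma$. In this case we place one vertex on it. Assume from now on that $L$ contains no periodic orbit.

Apply Lemma 1(2) to the two components of $X$. Both coordinates are eventually monotone along each end of an orbit in $L$. So each end converges in $\mathbb S$, necessarily to a point of $Z$.

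The function $\psi=|X|^2/(1+|z|^2)^{d+1}$ is therefore positive on each orbit in $L$ and tends to zero at both ends. By Sard's theorem, any finite collection of these orbits crosses some small level $\{\psi=t\}$ transversally. Lemma 1(1), applied to $|X|^2-t(1+|z|^2)^{d+1}$, shows that there are $O(d^2)$ orbits.

By (F2), $Z\cup L$ is a finite graph with $O(d^2)$ edges. A subcontinuum of a graph meets each open edge in at most two intervals. This gives the description of $\Gamma$.

Along an end, the function in the last assertion is positive and tends to $0$ or $\infty$, so it is not eventually constant. Its derivative is then eventually nonzero. This follows from Lemma 1(2) on orbit edges and from semialgebraicity on the others. ∎

## 4. Algebraic ovals

An *oval* of $F$ is a compact component of $\{F=0\}$ on which $\nabla F\ne0$. It is a hyperbolic attracting limit cycle of
$$H_F-F\nabla F,\tag{1}$$
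because along the oval this field equals $H_F$ and has divergence $-|\nabla F|^2$.

**Lemma 3.** *Let $f\not\equiv0$ and $g$ be polynomials, with $\nabla g\ne0$ on $\{g=0\}$. Let $E_0$ be a compact component of $E=\{f=0,\ g\ge0\}$, contained in an open topological disc $U\subset\mathbb R^2$. For almost all small $t>0$, the polynomial $F=f^2-tg$ has an oval $O\subset U$ that bounds a closed disc containing $E_0$. Moreover, $F>0$ just outside $O$.*

*Proof.* Take $t>0$ to be a regular value of $f^2/g$ on $\{g\neq0\}$. Where $F=g=0$ we have $\nabla F=-t\nabla g$. So $0$ is a regular value of $F$.

Since $E$ has finitely many components, there is a bounded open set $W$ with $E_0\subset W\subset U$ and $\partial W\cap E=\emptyset$. We have $F>0$ wherever $g<0$, and $f^2$ has a positive lower bound on $\partial W\cap\{g\ge0\}$. So $F>0$ on $\partial W$ for small $t$.

The component of $\{F\le0\}$ containing $E_0$ is therefore a compact smooth domain in $W$. Let $O$ be its outer boundary. ∎

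We also use the following observation.

**(T)** A finite tree $T\subset\mathbb R^2$ has arbitrarily thin neighbourhoods that are topological discs. Jordan curves that lie in such neighbourhoods and bound closed discs containing $T$ converge to $T$ as the neighbourhoods shrink. This holds because $T$ is nowhere dense.

## 5. Approximation by Jordan curves

Keep the notation of Section 3, and assume that $\Gamma$ is not a point. The degree bounds below do not depend on the accuracy of the approximation.

**Lemma 4.** *$\Gamma$ is a limit of oriented Jordan curves in $\mathbb R^2$ of the following form. The curve contains $m=O(d^2)$ disjoint compact orbit segments in $L$, oriented by $X$, where possibly $m=0$. The rest of the curve lies in $\{f=0\}$ for a nonzero polynomial $f$ of degree $O(d^2)$.*

*Proof.* Surround each finite vertex $v$ by the disc $D_v=\{|z-v|\le\delta\}$. If $\infty\in\Gamma$, put $D_\infty=\{|z|\ge1/\delta\}\cup\{\infty\}$. For small $\delta$, Proposition 2 shows that deleting the interiors of these discs leaves one compact arc of each edge. This arc meets the circles transversally and only at its endpoints. Call these arcs *strands*.

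Suppose that a strand has the same colour on both sides. Then it lies in $\{f_0=0\}$. Add a parallel strand in $\{f_0=t\}$, ending on the same circles, and reverse the colour of the thin strip between the two. The implicit function theorem lets us use one small $t>0$ for all such strands.

The colour now changes across every strand. Orient each strand with black on its left. On orbit strands this is the orientation of $X$. Incoming and outgoing endpoints alternate around each circle.

In each disc, choose a non-crossing perfect matching of the endpoints and join matched points by disjoint chords. An even number of endpoints lies between two matched ones, so each chord joins an incoming endpoint to an outgoing one. We obtain disjoint oriented Jordan curves. Choose the matchings to minimize their number.

Suppose that there is more than one curve. Since $\Gamma$ is connected, some disc contains chords of different curves. Two such chords border a common region of that disc. Replacing them by the other non-crossing pairing of their four endpoints merges the two curves. This contradicts minimality, so there is only one curve.

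In the finite discs, draw the chords straight. In $D_\infty$, draw them straight in the coordinate $z/|z|^2$. If one of these passes through $\infty$, replace it by a nearby broken line with two segments that avoids $\infty$. All chords then lie on $O(d^2)$ lines and circles. Let $f$ be the product of their equations and $f_0(f_0-t)$.

The curve tends to $\Gamma$ as $\delta\to0$, provided $t$ is small enough in terms of $\delta$. ∎

Call a Jordan curve $\alpha_1\beta_1\cdots\alpha_m\beta_m\subset\mathbb R^2$, with $m\ge1$ and indices modulo $m$, an *$(X,F)$-loop* if:

- $\alpha_j$ is a forward orbit segment of $X$ from $q_{j-1}$ to $p_j$;
- $\beta_j\subset\{F=0\}$ is a forward orbit segment of $H_F$ from $p_j$ to $q_j$;
- $XF(p_j)<0<XF(q_j)$, and $XF\ne0$ at every zero of $F$ on $\alpha_j$.

Its *crossing set* $\Sigma$ is the finite set of zeros of $F$ in the interiors of the $\alpha_j$.

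**Lemma 5.** *$\Gamma$ is a limit of ovals of polynomials $F$, or of $(X,F)$-loops, with $\deg F=O(d^4)$. In the second case, $m=O(d^2)$ and $|\Sigma|=O(d^8)$.*

*Proof.* It suffices to approximate a fixed curve from Lemma 4. If $m\ge1$, write it as $\tilde\alpha_1A_1\cdots\tilde\alpha_mA_m$, where the $\tilde\alpha_j$ are the orbit segments and the $A_j\subset\{f=0\}$ are disjoint compact arcs. If $m=0$, delete an arbitrarily short open arc and call the remainder $A_1$. Choose disjoint thin disc neighbourhoods $U_j$ of the $A_j$.

Add the endpoints of the $A_j$ as vertices of the graph $\{f=0\}\cup\{\infty\}$. By (F2), $O(d^4)$ half-edges issue from $\bigcup A_j$ without belonging to it. On each, choose a point $c$ so close to its vertex that the arc up to $c$ lies in the relevant $U_j$. Put
$$g=\prod_c\bigl(|z-c|^2-\rho^2\bigr).$$
Take $\rho$ small and generic. Then the closed discs of radius $\rho$ about the points $c$ are disjoint, miss the $A_j$, and have boundaries transverse to the $\tilde\alpha_j$.

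We have $g>0$ on $A_j$ and $g(c)<0$ for every $c$. So the component of $\{f=0,g\ge0\}$ containing $A_j$ is a compact subset of $U_j$. Lemma 3 gives a single polynomial $F=f^2-tg$ of degree $O(d^4)$, with an oval $O_j\subset U_j$ surrounding each $A_j$. If $m=0$, we are done by (T).

Let $m\ge1$. We may also require $t$ to be a regular value of $f^2/g$ on each $\tilde\alpha_j\cap\{g\ne0\}$. Then $XF\neq0$ at all zeros of $F$ on $\tilde\alpha_j$, since at those with $g=0$ we have $XF=-tXg\ne0$.

Split each $\tilde\alpha_j$ into two halves at a fixed interior point. Take the $U_j$ so thin that they miss the splitting points, and that $U_j$ meets only the second half of $\tilde\alpha_j$ and the first half of $\tilde\alpha_{j+1}$. Let $p_j$ be the first point of $O_j$ on the former half, and let $q_j$ be the last point of $O_j$ on the latter. Since $F>0$ just outside $O_j$, we have $XF(p_j)<0<XF(q_j)$.

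Let $\beta_j$ be the arc of $O_j$ from $p_j$ to $q_j$ in the direction of $H_F$. Let $\alpha_j$ be the part of $\tilde\alpha_j$ from $q_{j-1}$ to $p_j$. The interiors of the $\alpha_j$ miss all the $O_i$, so these arcs form an $(X,F)$-loop. Lemma 1(1) gives $|\Sigma|=O(d^8)$.

As $U_j$ shrinks, $p_j$ and $q_j$ tend to the two endpoints of $A_j$. Any limit of the $\beta_j$ is a subcontinuum of the arc $A_j$ containing both endpoints, so it equals $A_j$. Hence the loops converge to the given curve. ∎

## 6. From loops to limit cycles

We add two terms to $X$, both concentrated near $\{F=0\}$. One moves orbits along that curve. The other holds them near it, except at the points where they must leave it or cross it.

**Proposition 6.** *Every $(X,F)$-loop is a limit of hyperbolic attracting limit cycles of polynomial fields that converge to $F^4X$ and have degree at most*
$$\deg X+4\deg F+4|\Sigma|+2m.$$

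*Proof.* In this proof, constants may depend on $X$, $F$ and the loop, but not on the small parameter $\eta$.

**Step 1: the field.** Extend $\beta_j$ slightly in $\{F=0\}$. Parametrize the extended arc by $\theta$, with $\theta(p_j)=0$ and $\theta(q_j)=1$. Extend $\theta$ to be constant along the gradient lines of $F$, and put $s=F$. For small $\kappa>0$ we obtain disjoint coordinate rectangles
$$R_j=\{-\kappa\le\theta\le1+\kappa,\ |s|\le\kappa\}$$
that miss $\Sigma$ and on which $H_F\theta>0$. After decreasing $\kappa$, there is $c>0$ such that
$$XF\le-2c\ \text{ on }R_j^-=R_j\cap\{|\theta|\le\kappa\},\qquad XF\ge2c\ \text{ on }R_j^+=R_j\cap\{|\theta-1|\le\kappa\}.$$
Fix $a>0$ with $X\theta+\frac a2H_F\theta\ge1$ on every $R_j$. Define
$$u(z)=\prod_{b\in\Sigma}|z-b|^4\prod_{j=1}^m|z-q_j|^2.$$
On $R_j$, the function $u$ lies between two positive multiples of $(\theta-1)^2+s^2$. Put
$$\varepsilon=\eta^{10},\qquad\varphi(s)=\frac{\varepsilon^2}{s^2+\varepsilon^2},\qquad\chi(s)=\frac{\varepsilon^2s}{s^2+\varepsilon^4},$$
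and
$$X_\eta=X+a\,\varphi(F)H_F-\eta^{-3}\chi(F)\,u\,\nabla F.$$
The equations of $X_\eta$ on $R_j$ are
$$\dot\theta=X\theta+a\varphi(s)H_F\theta,\qquad\dot s=XF-\eta^{-3}\chi(s)\,u\,|\nabla F|^2.\tag{2}$$
The second equation holds in the whole plane, with $s=F$.

We have $0<\varphi\le1$, and $\varphi\ge\frac12$ for $|s|\le\varepsilon$. The function $\chi$ has the sign of $s$. It satisfies $|\chi|\le\frac12$ and $\chi(\pm\varepsilon^2)=\pm\frac12$, and $|\chi|\le\varepsilon$ for $|s|\ge\varepsilon$. So for small $\eta$ the following hold on $R_j$.

- **(i)** $|\dot\theta|\le C_0$ for a constant $C_0$, and $\dot\theta\ge1$ where $|s|\le\varepsilon$.
- **(ii)** $\dot s\le-2c$ on $R_j^-\cap\{s\ge0\}$, and $\dot s\ge2c$ on $R_j^+\cap\{s\le0\}$.
- **(iii)** Where $\theta\le1-\eta$, the field points into the strip $|s|\le\varepsilon^2$ along both of its sides. Indeed, $\eta^{-3}u\ge\mathrm{const}/\eta$ there.
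- **(iv)** $\dot s\ge c$ on $R_j^+\cap\{s\ge\varepsilon\}$, because $\eta^{-3}\chi\le\eta^7$ there.
- **(v)** $\dot s\ge c$ on $\{|\theta-1|\le\eta^2,\ |s|\le\varepsilon\}$, because $\eta^{-3}u=O(\eta)$ there.

In particular, the segments
$$I_j=\{|\theta|\le\kappa/2,\ s=\varepsilon\},\qquad J_j=\{|\theta-1|\le\eta,\ s=\varepsilon\}$$
in $R_j$ are transverse to $X_\eta$.

**Step 2: every orbit from $I_j$ reaches the interior of $J_j$ within the strip $|s|\le\varepsilon$.** By (i) and (ii), the orbit descends to $s=\varepsilon^2$ in time $O(\varepsilon)$, without leaving $R_j^-$. By (i) and (iii), it then stays in $|s|\le\varepsilon^2$ until $\theta=1-\eta$.

After that, (ii) keeps $s\ge-\varepsilon^2$, and $\dot\theta\ge1$ as long as $s\le\varepsilon$. Suppose that the orbit reached $\theta=1+\eta^2$ before reaching $s=\varepsilon$. It would spend time at least $2\eta^2/C_0$ in the region of (v). There $s$ would increase by at least $2c\eta^2/C_0>2\varepsilon$, which is impossible. So the orbit reaches $s=\varepsilon$ at a point with $1-\eta<\theta\le1+\eta^2$.

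**Step 3: every orbit from $J_j$ follows $\alpha_{j+1}$ within $O(\eta)$ and reaches the interior of $I_{j+1}$.** Let $\zeta:[0,\tau]\to\alpha_{j+1}$ be the solution of $X$ from $q_j$ to $p_{j+1}$. Extend it to $[0,\tau']$, where $\tau'>\tau$ and $F\circ\zeta<0$ on $(\tau,\tau']$. The zeros $0=t_0<\dots<t_k=\tau$ of $F\circ\zeta$ are simple.

Let $z(t)$ be a solution of $X_\eta$ starting on $J_j$. Then $|z(0)-\zeta(0)|\le C_1\eta$ for a constant $C_1$. Let $\Lambda$ be a Lipschitz constant for $X$ on a large ball, and put $K=(C_1+1)e^{\Lambda\tau'}$.

Since the zeros are simple, there is a constant $K'$ with the following property for small $\eta$. If $t$ is outside the *windows* $|t-t_i|<K'\eta$, then at every point within $K\eta$ of $\zeta(t)$ we have $|F|>\eta$, and $F$ has the sign of $F(\zeta(t))$.

Let $t_*$ be the first time at which one of the following happens:

- (a) $|z(t)-\zeta(t)|=K\eta$;
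- (b) $t$ is in the last window and $F(z(t))=\varepsilon$.

Such a time exists. If (a) does not occur, then $F(z(t))$ passes from above $\eta$ to below $-\eta$ across the last window.

Up to time $t_*$, the derivative of $F(z(t))$ has constant sign in each window and is bounded away from zero, uniformly in $\eta$:

- In the first window, $z(t)\in R_j^+$ and $s$ starts at $\varepsilon$, so (iv) applies.
- In an intermediate window, $z(t)$ is within $O(\eta)$ of some $b\in\Sigma$. Hence $u=O(\eta^4)$, and (2) gives $\dot s=XF(b)+O(\eta)$.
- In the last window, $z(t)\in R_{j+1}^-\cap\{s\ge\varepsilon\}$, so (ii) applies.

The set of $t\le t_*$ with $|F(z(t))|\le\eta^5$ therefore has measure $O(\eta^5)$. At those times $|X_\eta-X|=O(\eta^{-3})$. At all other times $\varphi\le\eta^{10}$ and $|\chi|\le\eta^{15}$, so $|X_\eta-X|=O(\eta^{10})$. Hence
$$\int_0^{t_*}|X_\eta-X|(z(t))\,dt=O(\eta^2).$$
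Gronwall's inequality gives
$$|z(t)-\zeta(t)|\le\bigl(C_1\eta+O(\eta^2)\bigr)e^{\Lambda\tau'}<K\eta\qquad(0\le t\le t_*).$$
So (b) occurs at $t_*$. The point $z(t_*)$ has $s=\varepsilon$ and is within $O(\eta)$ of $p_{j+1}$. It lies in the interior of $I_{j+1}$.

**Step 4: the cycle.** All the arrivals in Steps 2 and 3 are transverse. Composing the transition maps gives a smooth return map $\Pi:J_1\to\operatorname{int}J_1$. Each corresponding orbit segment is within Hausdorff distance $O(\eta)$ of the loop.

Fix $\eta$, and put $X^\mu=X_\eta+\mu X_\eta^\perp$, where $\perp$ denotes rotation by $\pi/2$. For small $\mu$, the same assertions hold for the return map $\Pi_\mu$ of $X^\mu$. By the variational equation, $\partial_\mu\Pi_\mu$ is a nonzero multiple of
$$\int_0^{t_r}\exp\Bigl(\int_t^{t_r}\operatorname{div}X^\mu\Bigr)\det(X^\mu,\partial_\mu X^\mu)\,dt,$$
where the integrals are along the orbit and $t_r$ is the return time. The determinant equals $|X_\eta|^2>0$. So the equation $\Pi_\mu(\theta)=\theta$ defines a smooth curve in the $(\theta,\mu)$-plane. By Sard's theorem applied to its projection, all zeros of $\Pi_\mu(\theta)-\theta$ are simple for almost every small $\mu$.

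This function is positive at the left endpoint of $J_1$ and negative at the right endpoint. At its first zero we therefore have $\Pi_\mu'<1$. Planar multipliers are positive, so this zero gives a hyperbolic attracting limit cycle.

Finally, $(F^2+\varepsilon^2)(F^2+\varepsilon^4)X^\mu$ is a polynomial field of the stated degree with the same oriented orbits. It tends to $F^4X$ as $\eta,\mu\to0$, because $\eta^{-3}\varepsilon^2\to0$. ∎

## 7. Proofs of Theorem A(2) and the Corollary

If $\Gamma$ is a point, it is a limit of circles. Otherwise Lemma 5 applies. So $\Gamma$ is a limit of ovals of polynomials $F_n$, or of $(X,F_n)$-loops, with the bounds of Lemma 5.

To a loop we apply Proposition 6. An oval of $F$ is a hyperbolic attracting limit cycle of $F^4X+t(H_F-F\nabla F)$ for every $t>0$, by the computation used for (1).

In both cases we obtain fields $Y_n$ of degree $O(d^8)$, with hyperbolic attracting cycles $\gamma_n\to\Gamma$, such that
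$$\|Y_n-F_n^4X\|\le\|F_n^4\|/n$$
in the coefficient norm. Divide $Y_n$ by $\|F_n^4\|$. Along a subsequence, $F_n^4/\|F_n^4\|$ converges to a nonzero polynomial $h\ge0$, and the rescaled fields converge to $hX$. This proves Theorem A. ∎

For the Corollary, necessity follows from Theorem A(1) and Proposition 2. Conversely, take a graph as in the Corollary, with field $X\not\equiv0$. Choose a polynomial $f\not\equiv0$ that vanishes on its finite vertices and semialgebraic edges. Colour a face black if it lies to the left of some orbit edge, and white otherwise. The graph is then $f^2X$-admissible, and Theorem A(2) applies. ∎

## 8. Proof of Theorem B

**Upper bounds in parts 1 and 2.** The bound on edges follows from Theorem A(1) and Proposition 2. The type of a connected graph in $\mathbb S$ is determined by its combinatorial map [MT]. By Tutte's formula [Tu], the number of rooted planar maps with $N$ edges is
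$$\frac{2\cdot3^N(2N)!}{N!\,(N+2)!}\le12^N.$$
So $\mathcal L_d$ contains $e^{O(d^2)}$ types.

**Lower bounds in parts 1 and 2.** Let $n\ge2$ and $\ell=\pi/(n+1)$, and put
$$f(x,y)=\prod_{i=1}^n(x-\cos i\ell)(y-\cos i\ell).$$
On $[-1,1]^2$ use the coordinates $(\alpha,\beta)\in[0,\pi]^2$ given by $x=\cos\alpha$, $y=\cos\beta$. In these coordinates $\{f=0\}$ is a square grid of mesh $\ell$ with $n^2$ crossings. Let $T$ be a spanning tree of the $n\times n$ grid graph.

The function $\omega=1-(4/\ell)\operatorname{dist}((\alpha,\beta),T)$ is $O(n)$-Lipschitz. It equals $1$ on $T$. It equals $-1$ at the midpoint of every other grid edge, including those leading to the boundary of the square.

Extend $\omega$ evenly and $2\pi$-periodically in both variables. By Jackson's theorem, an $M$-Lipschitz periodic function is uniformly within $O(M/k)$ of a trigonometric polynomial of degree $k$. By averaging, the approximant may be taken even in each variable. So there is a polynomial $g(x,y)$ of degree $O(n)$ that is positive on $T$ and negative at all these midpoints. After adding a small constant, $0$ is a regular value of $g$.

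The component $T^+$ of $\{f=0,g\ge0\}$ containing $T$ consists of $T$ and a short stub along every unused half-edge at its vertices. It is a tree with $n^2$ vertices of valence four. Lemma 3, (T) and (1) give $T^+\in\mathcal L_{C'n}$ for an absolute constant $C'$. This proves sharpness in part 1.

Suppose that a homeomorphism of $\mathbb S$ carries $T_1^+$ to $T_2^+$. It preserves all the cyclic orders at the vertices or reverses all of them. So at each four-valent vertex it acts on the four grid directions by a symmetry of the square. Adjacent vertices of $T_1$ give the same symmetry, since they share an edge. Hence $T_2$ is the image of $T_1$ under one of the eight symmetries of the grid.

There are at least $2^{(n-1)^2}$ spanning trees: join each vertex other than the lower left corner to its left or its lower neighbour. So $\mathcal L_{C'n}$ contains at least $2^{(n-1)^2}/8$ types. This proves part 2.

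**Part 3.** Subdivide each edge into three, so that the graph is simple. By Fáry's theorem [MT, Ch. 2], it has the type of a straight-line graph $G\subset\mathbb R^2$ with $3N$ edges. Shorten slightly, at one end, each edge outside a spanning tree. This exhibits $G$ as a limit of trees $T$ with $3N$ straight edges.

Let $U$ be a thin disc neighbourhood of such a tree $T$. For each edge, take an ellipse in $U$ having that edge as its major axis. The union of the ellipses is connected, and it is the zero set of a polynomial $f$ of degree $6N$. Lemma 3 with $g=1$ gives an oval of degree $12N$ in $U$ that surrounds $T$. By (T) and (1), $T\in\mathcal L_{24N}$. Hence $G\in\mathcal L_{24N}$.

For the lower bound, take $n$ concentric circles joined by a radial path. This graph has $N=2n-1$ edges. Suppose that $\Gamma\in\mathcal L_d$ has its type, and take $X$ from Theorem A(1). Every line that meets both extreme faces meets $\Gamma\cap\mathbb R^2$ at least $n$ times. By Sard's theorem, some such line is transverse to $L$ and is not contained in $\{X=0\}$. It contains at most $d$ zeros of $X$ and, by Lemma 1, at most $d+1$ points of $L$. So $n\le2d+1$, that is, $d\ge(N-1)/4$. ∎

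## 9. Proof of Theorem C

Let $\Gamma\subset\{f=0\}\cup\{\infty\}$ be a continuum. Points are limits of circles, so assume that $\Gamma$ is not a point. By Puiseux's theorem, $\{f=0\}$ is a locally finite graph with compact edges. The continuum $\Gamma$ meets each edge in at most two intervals. After subdivision, the graph is simple and $G=\Gamma\cap\mathbb R^2$ is a subgraph.

**A spanning forest.** We construct a spanning forest $\Phi$ of $G$ with no bi-infinite path. If $\infty\notin\Gamma$, then $G$ is finite and we take a spanning tree.

If $\infty\in\Gamma$, every component of $G$ is infinite. Exhaust the vertices by finite sets $\emptyset=V_0\subset V_1\subset\cdots$ such that every component of $G-V_n$ is infinite. This is achieved by absorbing the finite components into $V_n$. For $v\in V_{n+1}\setminus V_n$, select the first edge of a shortest path in $G-V_n$ from $v$ to a vertex outside $V_{n+1}$. Let $\Phi$ consist of the selected edges.

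Following selected edges from any vertex leads to infinity, and only finitely many vertices lead to any given one. So $\Phi$ has no cycle and no bi-infinite path.

**The family.** Mark one half-edge of each edge of $G$ not in $\Phi$. Also mark each half-edge of $\{f=0\}$ that issues from $G$ without belonging to it. For each marked half-edge, choose an analytic curve $c_i:(-1,1)\to\mathbb R^2$ with image of diameter at most $1$, such that $c_i(0)$ is its vertex and $c_i((0,1))$ lies in the open half-edge.

The graphs $\{(c_i(\lambda),\lambda)\}$ form a locally finite family of closed analytic submanifolds of $\mathbb R^2\times(-1,1)$. Their union is the zero set of a coherent ideal sheaf. By Cartan's theorem [Ca], such a set is the common zero set of finitely many global analytic functions. Let $g(z,\lambda)$ be the sum of their squares. Our family is the field (1) with
$$F=f^2\,(1-\sigma|z|^2)^2-t\,\bigl(g(z,\lambda)-\rho\bigr).$$
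It suffices to find ovals close to $\Gamma$ for arbitrarily small $(\lambda,\sigma,\rho,t)$. We choose the parameters in this order. We take $\rho>0$ and $t>0$ generic, so that $0$ is a regular value of $F$, as in Lemma 3.

Call the points $c_i(\lambda)$ *cuts*. Let $G_\lambda$ be $G$ together with the stubs leading to the cuts outside $G$. Its closure in $\mathbb S$ tends to $\Gamma$ as $\lambda\downarrow0$. Fix a small $\lambda>0$.

**The bounded case.** Take $\sigma=0$. For small $\rho$, the component of $\{f=0,g\ge\rho\}$ containing $\Phi$ is a tree close to $\Gamma$. The proof of Lemma 3 applies unchanged, and (T) finishes this case.

**The unbounded case.** Any two faces of $G_\lambda$ can be joined by crossing only edges of $G$ outside $\Phi$. Otherwise, the edges separating one equivalence class of faces from the rest would form a nonempty subgraph of $\Phi$ with all valences even. Such a subgraph contains a cycle or a bi-infinite path.

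Given $\delta>0$, there is therefore a continuum $K\subset\mathbb R^2$ that is $\delta$-dense in $\mathbb S$ and meets $G_\lambda$ only at cuts. Choose also a finite set $S\subset G$ that is $\delta$-dense in $\Gamma$ and contains no cut. Each point of $S$ is joined to infinity by a path in $G$ that avoids the cuts.

Choose $\sigma>0$ so small that $D=\{\sigma|z|^2\le1\}$ contains $K\cup S$ in its interior and $\partial D$ is within $\delta$ of $\infty$. Arrange that $\partial D$ contains no cut. For small $\rho$, one component $E_0$ of
$$D\cap\{f\cdot(1-\sigma|z|^2)=0,\ g\ge\rho\}$$
contains $\partial D\cup S$. It lies in $G_\lambda\cup\partial D$ and contains no cut. So it is close to $\Gamma$ and disjoint from $K$.

As in Lemma 3, for small $t$ the component $\Omega$ of $D\cap\{F\le0\}$ containing $E_0$ lies in an arbitrarily thin neighbourhood of $E_0$. In particular, it misses $K$. It is a compact smooth domain with outer boundary $\partial D$. So $K$ lies in one of its holes, which is bounded by an oval $O$ of $F$.

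Every point of $E_0$ is within $\delta$ of $K$, and hence within $\delta$ of $O$. Also $O\subset\Omega$. Thus $O$ is as close to $\Gamma$ as we wish. ∎
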